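\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\GG{\mathfrak{G}}
\def\cG{\mathcal{G}}
\def\w{\mathsf{w}}
\def\eps{\varepsilon}
\def\buv{(\mathbf{u},\mathbf{v})}
\def\bvu{(\mathbf{v},\mathbf{u})}
\numberwithin{equation}{section}

\title{Inhomogeneous $q$-Whittaker Polynomials: A Short Proof of the Cauchy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the skew Cauchy identity of Gunna, Wheeler and Zinn-Justin for the polynomials $\GG^{\buv}_{\lambda/\mu}$, using neither the Yang--Baxter equation nor fusion. A binomial formula in two $q$-commuting variables shows that the two transfer matrices describe adjoining a variable to a symmetric function and multiplying it by a fixed series. These operations commute up to an evident scalar, which is the Cauchy kernel.
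\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Inhomogeneous $q$-Whittaker polynomials}
A Cauchy identity expresses the duality of two families of symmetric polynomials. The classical case pairs the \textbf{Schur polynomials} with themselves. It has a deformation for the \textbf{$q$-Whittaker polynomials} $W_\lambda$, which are the Macdonald polynomials at $t=0$ \cite[Ch.~VI]{Mac}, and another for the \textbf{Grothendieck polynomials} and their duals \cite{Yel}.

Gunna, Wheeler and Zinn-Justin \cite{GWZ} found a common generalisation $\GG^{\buv}_{\lambda/\mu}$ of these families, depending on two sequences $\mathbf u=(u_1,u_2,\dots)$ and $\mathbf v=(v_1,v_2,\dots)$. Their main theorem is a skew Cauchy identity which pairs $\GG^{\buv}$ with $\GG^{\bvu}$. Its case $\mathbf v=\mathbf 0$ identifies the duals of the \textbf{inhomogeneous $q$-Whittaker polynomials}, a specialisation of the polynomials of Borodin and Korotkikh \cite{BK} that has since been studied by Gunna and Yeliussizov \cite{GY}.

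\subsection{Lattice models and fusion}
The only earlier proof of the general identity known to us is that of \cite{GWZ}, which follows the method of Borodin and Wheeler \cite{BW}. It starts from the solution of the Yang--Baxter equation in \cite{BM} and its sum-to-unity property. These give an exchange relation in an auxiliary model of Hall--Littlewood type. Blocks of $I$ and $J$ rows of that model are then fused, and the result is continued in $q^{-I}$ and $q^{-J}$ to the point where both vanish.

\subsection{Main objectives}
The Cauchy kernel does not depend on $\mathbf u$ or $\mathbf v$. This suggests the following question.

\begin{ques}
Are the transfer matrices of the model two elementary operators, independent of $\mathbf u$ and $\mathbf v$, written in a basis which depends on these parameters?
\end{ques}

They are. One adjoins a variable $y$ to a symmetric function of $\xi_1,\xi_2,\dots$, and the other multiplies by $\prod_k1/(x\xi_k;q)_\infty$. Exchanging the two produces the factor $1/(xy;q)_\infty$, and so we obtain the theorem below. The notation is recalled in Section~\ref{ssec:model}.

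\begin{thm}[{cf.\ \cite[Theorem~4.13]{GWZ}}]\label{thm:main}
For all positive integers $n,m$ and all partitions $\lambda,\mu$,
\begin{multline}\label{eq:cauchy}
\sum_{\kappa\supseteq\lambda,\mu}\frac{c_{\kappa'}}{c_{\lambda'}}\,
\GG^{\bvu}_{\kappa/\lambda}(x_1,\dots,x_n)\,\GG^{\buv}_{\kappa/\mu}(y_1,\dots,y_m)\\
=\prod_{i=1}^n\prod_{j=1}^m\frac1{(x_iy_j;q)_\infty}
\sum_{\kappa\subseteq\lambda,\mu}\frac{c_{\mu'}}{c_{\kappa'}}\,
\GG^{\bvu}_{\mu/\kappa}(x_1,\dots,x_n)\,\GG^{\buv}_{\lambda/\kappa}(y_1,\dots,y_m).
\end{multline}
This holds in each of the following senses:
\begin{enumerate}
\item[(i)] as an identity of formal power series in all the $x_i,y_j,u_k,v_k$ over $\mathbb Q(q)$;
\item[(ii)] as an absolutely convergent identity of complex numbers, whenever $|q|<1$ and
\begin{equation}\label{eq:domain}
\sup_{i,j,k}\ \max\bigl(|x_iy_j|,\,|x_iv_k|,\,|u_ky_j|,\,|u_kv_k|\bigr)<1.
\end{equation}
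\end{enumerate}
\end{thm}

In \cite{GWZ} the variables are taken in the unit disc, and no condition on the behaviour of $u_k,v_k$ as $k\to\infty$ is stated. Part (ii) covers all $x_i,y_j$ in the open unit disc and all $u_k,v_k$ in the closed unit disc with $\sup_k|u_kv_k|<1$. Some condition of this last kind is needed, because the identity can fail without it (Example~\ref{ex:tail}).

The proof uses only the $q$-binomial theorem, in its commutative and noncommutative forms, and basic facts about power sums and elementary symmetric functions. It involves no $R$-matrix, no auxiliary model and no continuation in the spin. It also gives the symmetry of $\GG^{\buv}_{\lambda/\mu}$ and, with a few more lines, the expansion theorem of \cite{GWZ}.

\subsection{Vertex operators and binomial formulas}
The tools that we use are known. The closest precedent for our strategy is the free-fermionic treatment of refined Grothendieck polynomials by Iwao, Motegi and Scrimshaw \cite{IMS}, who derive skew Cauchy identities by letting fixed operators act on a deformed basis. We replace the fermions by Jing's operator \cite{Jing}, in a form close to Garsia's \cite{Gar}. Symmetric functions created by linear combinations of its modes were studied by Rozhkovskaya \cite{Roz}. The combinations we need are given, up to normalisation, by the one-particle factors in the symmetrisation formulas of Borodin and Petrov \cite{BP}.

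Proposition~\ref{prop:binomial} is a form of the binomial formula of Rosengren \cite{Ros1} and Povolotsky \cite{Pov}, and we prove it by cancelling $q$-exponentials in the manner of Volkov \cite{Vol}. Composing two binomial expansions is also how $6j$-symbols are computed in \cite{Ros2}. What we add is the observation that the weights of \cite{GWZ} and their duals are reordering coefficients for two $q$-commuting variables, and that Jing's operator supplies one such pair for each column of the lattice.

\subsection{Layout of the paper}
Section~\ref{sec:weights} defines the polynomials and proves two reordering relations. Section~\ref{sec:jing} establishes the properties of Jing's operator that we need. Section~\ref{sec:cauchy} combines the two to prove Theorem~\ref{thm:main}(i), and Appendix~\ref{sec:conv} contains the estimate which gives (ii). Section~\ref{sec:exp}, on expansions, is not needed for Theorem~\ref{thm:main}.

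\section{The vertex weights}\label{sec:weights}

\subsection{Lattice model}\label{ssec:model}
We write
\[
[s,t]_k=\prod_{j=0}^{k-1}(s-q^jt),\qquad (t;q)_k=[1,t]_k,\qquad
\binom nk_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
\]
A vertex has non-negative integer labels $a,b,c,d$ with $a+b=c+d$, and is given the weight
\begin{equation}\label{eq:weight}
\begin{tikzpicture}[scale=0.5,baseline=-0.5ex,>=stealth]
\draw[black!20,line width=3pt,->] (-1,0) node[left,black]{\tiny $b$} -- (1,0) node[right,black]{\tiny $d$};
\draw[black!20,line width=3pt,->] (0,-1) node[below,black]{\tiny $a$} -- (0,1) node[above,black]{\tiny $c$};
\end{tikzpicture}
\quad
\w_{x;(u,v)}(a,b,c,d)=\sum_{p=0}^{\min(b,c)}[x,v]_p\,v^{b-p}\,(ux;q)_{c-p}\binom bp_q\binom{c+d-p}{d}_q.
\end{equation}
For a partition $\lambda$, put $m_i(\lambda')=\lambda_i-\lambda_{i+1}$. Consider a row of vertices, numbered from the right, whose far left label is $0$. If its bottom labels are $m_i(\lambda')$ and its top labels are $m_i(\mu')$, then the label to the right of vertex $i$ is $\lambda_i-\mu_i$. Such rows therefore correspond to pairs of partitions $\mu\subseteq\lambda$.

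\begin{defn}[\cite{GWZ}]
For $\mu\subseteq\lambda$, set
\begin{equation}\label{eq:row}
\GG^{\buv}_{\lambda/\mu}(x)=x^{\lambda_1-\mu_1}\prod_{i\geq1}
\w_{x;(u_i,v_i)}\bigl(m_i(\lambda'),\ \lambda_{i+1}-\mu_{i+1},\ m_i(\mu'),\ \lambda_i-\mu_i\bigr).
\end{equation}
The polynomial $\GG^{\buv}_{\lambda/\mu}(x_1,\dots,x_n)$ is the sum of $\prod_{k}\GG^{\buv}_{\nu^k/\nu^{k-1}}(x_k)$ over all chains $\mu=\nu^0\subseteq\dots\subseteq\nu^n=\lambda$. The normalising constants have one factor for each column of the lattice:
\[
c_{\lambda'}=\prod_{i\geq1}\frac{(u_iv_i;q)_{m_i(\lambda')}}{(q;q)_{m_i(\lambda')}}.
\]
\end{defn}

The weights printed in \cite{GWZ} are $\mathbb W_{x;(u,v)}=x^{d-b}\,\w_{x;(u,v)}$. Along a row the factors $x^{d-b}$ multiply to $x^{\lambda_1-\mu_1}$, so the two definitions agree.

Every monomial of \eqref{eq:weight} has degree at least $b$ in $x,u,v$. Hence, counting all variables other than~$q$,
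\begin{equation}\label{eq:order}
\text{every monomial of $\GG^{\buv}_{\lambda/\mu}(x_1,\dots,x_n)$ has degree at least $|\lambda|-|\mu|$.}
\end{equation}

\subsection{A binomial formula}
Let $X$ and $Y$ be variables with $XY=qYX$, commuting with all other parameters, and put
\[
A_s=X+sY,\qquad B_s=Y+sX.
\]
The $q$-exponential is the power series
\[
\eps(Z)=\frac1{(Z;q)_\infty}=\sum_{k\geq0}\frac{Z^k}{(q;q)_k}=\exp\sum_{r\geq1}\frac{Z^r}{r(1-q^r)}.
\]
The $q$-binomial theorem \cite[\S1.3]{GR} and Sch\"utzenberger's formula $(X+Y)^n=\sum_k\binom nk_qY^kX^{n-k}$ \cite{Sch} can be written as
\begin{equation}\label{eq:classical}
\sum_{k\geq0}\frac{[s,t]_k}{(q;q)_k}Z^k=\frac{\eps(sZ)}{\eps(tZ)},
\qquad\qquad \eps(sX+tY)=\eps(tY)\,\eps(sX).
\end{equation}

\begin{prop}\label{prop:binomial}
For every $n\geq0$,
\begin{equation}\label{eq:binomial}
(vt;q)_n\,A_s^n=\sum_{k=0}^n\binom nk_q[s,t]_k\,(vs;q)_{n-k}\,B_v^k\,A_t^{n-k}.
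\end{equation}
\end{prop}

\begin{proof}
By the second formula in \eqref{eq:classical},
\begin{align*}
\frac{\eps(sB_v)}{\eps(tB_v)}\cdot\frac{\eps(A_t)}{\eps(vsA_t)}
&=\eps(vtX)^{-1}\frac{\eps(sY)}{\eps(tY)}\,\eps(vsX)\cdot
\eps(vsX)^{-1}\frac{\eps(tY)}{\eps(vstY)}\,\eps(X)\\
&=\eps(vtX)^{-1}\frac{\eps(sY)}{\eps(vstY)}\,\eps(X)
=\frac{\eps(A_s)}{\eps(vtA_s)}.
\end{align*}
Expand the two ends by the first formula and compare the terms of degree $n$ in $X,Y$.
\end{proof}

\subsection{Reordering relations}
The first relation below reads a vertex from its bottom and left edges, and the second reads it from its top and right edges.

\begin{prop}\label{prop:local}
Put $\gamma_k=(uv;q)_k/(q;q)_k$. Then, with both sums restricted by $a+b=c+d$,
\begin{align}
(xB_v)^b\,B_x^a&=\sum_{c,d}\w_{x;(u,v)}(a,b,c,d)\;Y^c\,(xA_u)^d,\label{eq:local1}\\
\gamma_cA_x^c\,\frac{A_u^d}{(q;q)_d}&=\sum_{a,b}\w_{x;(v,u)}(a,b,c,d)\;\frac{B_v^b}{(q;q)_b}\,\gamma_aX^a.\label{eq:local2}
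\end{align}
\end{prop}

\begin{proof}
Both identities are polynomial in $x,u,v$, so we may invert these parameters. The case $v=0$ of \eqref{eq:binomial} is $A_s^n=\sum_k\binom nk_q[s,t]_kY^kA_t^{n-k}$. Take $(s,t)=(1/v,1/x)$ and $(s,t)=(1/x,u)$ in this formula. Since $B_s=sA_{1/s}$, we get
\[
(xB_v)^b=\sum_p\binom bp_q[x,v]_p\,v^{b-p}\,Y^pB_x^{b-p},\qquad
B_x^n=\sum_d\binom nd_q(ux;q)_{n-d}\,Y^{n-d}(xA_u)^d.
\]
Multiply the first identity on the right by $B_x^a$ and apply the second with $n=a+b-p$. This gives~\eqref{eq:local1}.

Next take $(s,t)=(x,u)$ and $(s,t)=(u,0)$ in \eqref{eq:binomial}:
\[
(uv;q)_cA_x^c=\sum_p\binom cp_q[x,u]_p\,(vx;q)_{c-p}\,B_v^pA_u^{c-p},\qquad
A_u^n=\sum_a\binom na_qu^{n-a}(uv;q)_a\,B_v^{n-a}X^a.
\]
Multiply the first identity on the right by $A_u^d$ and apply the second with $n=c+d-p$, so that $n-a=b-p$. This gives \eqref{eq:local2} term by term, because
\[
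\frac1{(q;q)_c(q;q)_d}\binom cp_q\binom na_q=\frac1{(q;q)_a(q;q)_b}\binom bp_q\binom nd_q.\qedhere
\]
\end{proof}

\section{Creation operators}\label{sec:jing}

In this section we construct $q$-commuting pairs of operators on symmetric functions. The material is standard (see \cite{Jing} and \cite[Ch.~III]{Mac}), but we include the proofs.

\subsection{Symmetric functions}
Let $\Lambda=\mathbb Q(q)[p_1,p_2,\dots]=\mathbb Q(q)[e_1,e_2,\dots]$ be the ring of symmetric functions in $\xi_1,\xi_2,\dots$, where $p_r$ are the power sums and $e_r$ the elementary symmetric functions.

We allow formal power series in the parameters $x,y,x_i,y_j,u_k,v_k$ throughout. Thus a \emph{scalar}, a \emph{vector}, an \emph{operator} or a \emph{function of $z$} is such a series with coefficients in $\mathbb Q(q)$, $\Lambda$, $\operatorname{End}\Lambda$ or $\mathbb Q(q)[z^{\pm1}]$, respectively. A family of series is \emph{summable} if each monomial in the parameters occurs in finitely many of its members. Operators can be applied termwise to such sums.

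Let $\Gamma(y)$ be the ring homomorphism $p_r\mapsto p_r+y^r$, which adjoins the variable $y$. Let
\[
\Pi(x)=\prod_k\frac1{(x\xi_k;q)_\infty}=\exp\sum_{r\geq1}\frac{p_rx^r}{r(1-q^r)}
\]
act by multiplication. Adjoining $y$ adds one factor to this product, so
\begin{equation}\label{eq:exchange}
\Gamma(y)\,\Pi(x)=\frac1{(xy;q)_\infty}\,\Pi(x)\,\Gamma(y).
\end{equation}

\subsection{Jing's operator}
Let $\tau_z\colon\Lambda\to\Lambda[z]$ be the ring homomorphism $p_r\mapsto p_r+(1-q^r)(-z)^r$, and let
\[
E(z)=\prod_k(1+\xi_k/z)=\sum_{k\geq0}e_kz^{-k}=\exp\Bigl(-\sum_{r\geq1}\frac{p_r(-z)^{-r}}r\Bigr).
\]

\begin{defn}
Set $H(z)=E(z)\tau_z$. For a function $f$ of $z$, the operator $H[f]$ is the constant term in $z$ of $f(z)H(z)$. It depends linearly on $f$.
\end{defn}

\begin{prop}\label{prop:jing}
For every function $f$ of $z$, the following hold.
\begin{enumerate}
\item[(a)] $H[f]\,H[zf]=q\,H[zf]\,H[f]$.
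\item[(b)] $\Gamma(y)H[f]=H[(1+y/z)f]\,\Gamma(y)$ and $\Pi(x)H[f]=H[(1+xz)f]\,\Pi(x)$.
\item[(c)] $H[1]\cdot1=1$ and $\Pi(x)\cdot 1=\sum_{d\geq0}\frac{x^d}{(q;q)_d}H[z]^d\cdot1$.
\item[(d)] The elements $H[z^{\nu_1}]\cdots H[z^{\nu_k}]\cdot1$ of $\Lambda$, indexed by the partitions $\nu=(\nu_1\geq\dots\geq\nu_k>0)$, are linearly independent.
\end{enumerate}
\end{prop}

\begin{proof}
The exponential formulas for $E$ and $\Pi$ give
\[
\Gamma(y)\bigl(E(z)\bigr)=(1+y/z)E(z),\qquad
\tau_z\bigl(\Pi(x)\bigr)=\frac{\Pi(x)}{1+xz},\qquad
\tau_{z_1}\bigl(E(z_2)\bigr)=\frac{1-z_1/z_2}{1-qz_1/z_2}E(z_2).
\]
Since $\Gamma(y)$ commutes with $\tau_z$, the first two prove (b). The third gives
\begin{equation}\label{eq:normal}
H(z_1)\cdots H(z_k)=\prod_{i<j}\frac{1-z_i/z_j}{1-qz_i/z_j}\;E(z_1)\cdots E(z_k)\,\tau_{z_1}\cdots\tau_{z_k},
\end{equation}
where each fraction is expanded in powers of $z_i/z_j$.

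(a) By \eqref{eq:normal}, the series $(z_2-qz_1)f(z_1)f(z_2)H(z_1)H(z_2)$ is antisymmetric in $z_1,z_2$. Its constant term therefore vanishes.

(c) The first claim is clear. For the second,
\[
xH[z]\cdot\Pi(x)=[z^0]\Bigl(1-\frac1{1+xz}\Bigr)E(z)\,\Pi(x)
=\Bigl(1-\prod_k(1-x\xi_k)\Bigr)\Pi(x)=\Pi(x)-\Pi(qx).
\]
Writing $\Pi(x)=\sum_dg_dx^d$, this says that $H[z]\cdot g_{d-1}=(1-q^d)g_d$, and $g_0=1$.

(d) The constant term of $z_1^{\alpha_1}\cdots z_k^{\alpha_k}E(z_1)\cdots E(z_k)$ is $e_\alpha=e_{\alpha_1}\cdots e_{\alpha_k}$, where $e_r=0$ for $r<0$. Multiplying the monomial by $z_i/z_j$ with $i<j$ raises $\alpha$ in lexicographic order, and sorting $\alpha$ into a partition does not lower it. By \eqref{eq:normal}, the element indexed by $\nu$ is thus $e_\nu$ plus a combination of $e_\alpha$ with $\alpha$ a lexicographically larger partition.
\end{proof}

\section{The Cauchy identity}\label{sec:cauchy}

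We now choose vectors on which $\Gamma(y)$ and $\Pi(x)$ act as rows of the lattice. For $i\geq1$, define
\[
\psi_i=\prod_{j<i}\frac{z+v_j}{1+u_jz},\qquad\qquad\varphi_i=\frac{z}{1+u_iz}\,\psi_i.
\]
One should think of $\varphi_i$ as belonging to column $i$, and of $\psi_i$ as belonging to the horizontal edge on its right. They satisfy
\begin{equation}\label{eq:edges}
\psi_1=1,\qquad z\psi_i=(1+u_iz)\varphi_i,\qquad z\psi_{i+1}=(z+v_i)\varphi_i.
\end{equation}

\begin{defn}
For a partition $\lambda$ and a function $f$ of $z$, put
\[
H_\lambda[f]=\cdots H[f\varphi_2]^{m_2(\lambda')}\,H[f\varphi_1]^{m_1(\lambda')},
\qquad\qquad \cG_\lambda=H_\lambda[1]\cdot1.
\]
\end{defn}

At $\mathbf u=\mathbf v=\mathbf 0$ we have $\varphi_i=z^i$, so $\cG_\lambda$ reduces to the element of Proposition~\ref{prop:jing}(d) with $\nu=\lambda'$. Consequently, for a summable family of scalars $a_\lambda$,
\begin{equation}\label{eq:indep}
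\sum_\lambda a_\lambda\cG_\lambda=0\quad\Longrightarrow\quad a_\lambda=0\text{ for all }\lambda.
\end{equation}
Otherwise, take a monomial of least degree among those occurring in the $a_\lambda$. Its coefficient in the sum would be a non-trivial finite linear relation, contrary to (d).

\subsection{Branching and Pieri rules}

\begin{prop}\label{prop:branch}
For every partition $\lambda$ and every function $f$ of $z$,
\begin{equation}\label{eq:sweep}
H_\lambda[(1+y/z)f]=\sum_{\mu\subseteq\lambda}\GG^{\buv}_{\lambda/\mu}(y)\,H_\mu[f]\,H[f]^{\lambda_1-\mu_1}.
\end{equation}
In particular,
\begin{equation}\label{eq:branch}
\Gamma(y)\,\cG_\lambda=\sum_{\mu\subseteq\lambda}\GG^{\buv}_{\lambda/\mu}(y)\,\cG_\mu.
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:jing}(a) we may take $X=H[f\varphi_i/z]$ and $Y=H[f\varphi_i]$. By \eqref{eq:edges}, $A_{u_i}=H[f\psi_i]$ and $B_{v_i}=H[f\psi_{i+1}]$. Hence \eqref{eq:local1} becomes
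\[
H[yf\psi_{i+1}]^b\;H[(1+y/z)f\varphi_i]^a=\sum_{c,d}\w_{y;(u_i,v_i)}(a,b,c,d)\;H[f\varphi_i]^c\;H[yf\psi_i]^d.
\]
Apply this to the factors of $H_\lambda[(1+y/z)f]$ from left to right, starting with $i=\ell(\lambda)$ and $b=0$. The exponent $d$ produced at one step is the exponent $b$ used at the next. We therefore obtain a sum over all rows with bottom labels $m_i(\lambda')$ and left label $0$. For the row with top labels $m_i(\mu')$, the last factor is $H[yf\psi_1]^{\lambda_1-\mu_1}=y^{\lambda_1-\mu_1}H[f]^{\lambda_1-\mu_1}$. Comparing with \eqref{eq:row} proves \eqref{eq:sweep}.

By Proposition~\ref{prop:jing}(b), $\Gamma(y)\cG_\lambda=H_\lambda[1+y/z]\cdot1$. Since $H[1]\cdot1=1$, the case $f=1$ of \eqref{eq:sweep} gives \eqref{eq:branch}.
\end{proof}

\begin{prop}\label{prop:pieri}
For every partition $\lambda$,
\begin{equation}\label{eq:pieri}
\Pi(x)\,\cG_\lambda=\sum_{\kappa\supseteq\lambda}\frac{c_{\kappa'}}{c_{\lambda'}}\,\GG^{\bvu}_{\kappa/\lambda}(x)\,\cG_\kappa.
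\end{equation}
\end{prop}

\begin{proof}
The right hand side is summable by \eqref{eq:order}. This time take $X=H[\varphi_i]$ and $Y=H[z\varphi_i]$. By \eqref{eq:edges}, $A_{u_i}=H[z\psi_i]$ and $B_{v_i}=H[z\psi_{i+1}]$. With $\gamma_k=(u_iv_i;q)_k/(q;q)_k$, relation \eqref{eq:local2} becomes
\[
\gamma_cH[(1+xz)\varphi_i]^c\;\frac{H[z\psi_i]^d}{(q;q)_d}
=\sum_{a,b}\w_{x;(v_i,u_i)}(a,b,c,d)\;\frac{H[z\psi_{i+1}]^b}{(q;q)_b}\;\gamma_aH[\varphi_i]^a.
\]
By Proposition~\ref{prop:jing}(b) and (c),
\[
c_{\lambda'}\,\Pi(x)\,\cG_\lambda=\sum_{d\geq0}x^d\;c_{\lambda'}H_\lambda[1+xz]\;\frac{H[z\psi_1]^d}{(q;q)_d}\cdot1.
\]
Fix $N>\ell(\lambda)$ and apply the relation from right to left, for $i=1,\dots,N$. We obtain a sum over all rows of $N$ vertices with top labels $m_i(\lambda')$ and an arbitrary left label $b$.

The rows with $b=0$ have bottom labels $m_i(\kappa')$, where $\kappa\supseteq\lambda$ and $\ell(\kappa)\leq N$. By \eqref{eq:row}, such a row contributes $c_{\kappa'}\GG^{\bvu}_{\kappa/\lambda}(x)\cG_\kappa$. A row with $b>0$ contributes a multiple of $u_N$, because vertex $N$ has top label $0$ and hence weight $u_N^b$.

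Now fix a monomial in the parameters. For large $N$ it does not involve $u_N$, and by \eqref{eq:order} it occurs in no term of \eqref{eq:pieri} with $\ell(\kappa)>N$. It therefore has the same coefficient on both sides of~\eqref{eq:pieri}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
By \eqref{eq:exchange},
\[
\Gamma(y_1)\cdots\Gamma(y_m)\,\Pi(x_n)\cdots\Pi(x_1)\,\cG_\lambda
=\prod_{i,j}\frac1{(x_iy_j;q)_\infty}\;\Pi(x_n)\cdots\Pi(x_1)\,\Gamma(y_1)\cdots\Gamma(y_m)\,\cG_\lambda.
\]
Expand both sides using \eqref{eq:branch} and \eqref{eq:pieri}. All the families that arise are summable by \eqref{eq:order}. The coefficients of $\cG_\mu$ are the two sides of \eqref{eq:cauchy}, and they are equal by \eqref{eq:indep}. \qed

\begin{rmk}
The operators $\Gamma(y_j)$ commute, so \eqref{eq:branch} and \eqref{eq:indep} also show that $\GG^{\buv}_{\lambda/\mu}(y_1,\dots,y_m)$ is symmetric.
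\end{rmk}

\section{Expansions}\label{sec:exp}

In this section we identify the vectors $\cG_\lambda$ and recover the expansion theorem of \cite{GWZ}.

Since $\tau_z$ involves no negative powers of $z$, the image of $H[z^k]$ lies in the ideal $(e_k,e_{k+1},\dots)$. Therefore
\begin{equation}\label{eq:vanish}
\text{if $f$ involves only powers $z^k$ with $k>n$, the image of $H[f]$ vanishes in $n$ variables.}
\end{equation}
The case $n=0$ shows that $\cG_\mu$ vanishes at $\xi=0$ unless $\mu=\varnothing$. Iterating \eqref{eq:branch} and then setting $\xi=0$ gives
\[
\cG_\lambda(x_1,\dots,x_n)=\GG^{\buv}_\lambda(x_1,\dots,x_n),
\]
where $\GG^{\buv}_\lambda=\GG^{\buv}_{\lambda/\varnothing}$. So $H_\lambda[1]\cdot1$ is a creation formula for these polynomials.

\begin{thm}[{\cite[Theorem~5.1]{GWZ}}]
For every partition $\lambda$ and every $n\geq1$,
\[
\GG^{\buv}_\lambda(x_1,\dots,x_n)=\sum_{\lambda=\nu^1\supseteq\dots\supseteq\nu^{n+1}=\varnothing}
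\Bigl(\prod_{k=1}^ny_k^{\mu_k}\,\GG^{\buv}_{\nu^k/\nu^{k+1}}(y_k^{-1})\Bigr)\,
\GG^{(\mathbf y,\mathbf 0)}_\mu(x_1,\dots,x_n),
\]
where $\mu=(\mu_1,\dots,\mu_n)$ and $\mu_k$ is the first part of $\nu^k$.
\end{thm}

The chains with a given $\mu$ are the configurations of the lattice which defines the coefficient $d_{\lambda,\mu}$ in \cite{GWZ}, whose $k$-th row has the weights $y_k^a\,\mathbb W_{1/y_k;(u_i,v_i)}$.

\begin{proof}
Put $f_k=\prod_{j\leq k}z/(1+y_jz)$, with $f_0=1$. For $k\geq1$ this is the function $\varphi_k$ for the parameters $(\mathbf y,\mathbf 0)$, and $(y_k+1/z)f_k=f_{k-1}$. Take $f=f_k$ in \eqref{eq:sweep}. Every term is a polynomial in $y$ of degree at most $\lambda_1$, since $\w_{y;(u,v)}$ has degree at most $c$ in $y$. We may thus put $y=1/y_k$ and multiply by $y_k^{\lambda_1}$:
\[
H_\lambda[f_{k-1}]=\sum_{\nu\subseteq\lambda}y_k^{\lambda_1}\,\GG^{\buv}_{\lambda/\nu}(y_k^{-1})\,H_\nu[f_k]\,H[f_k]^{\lambda_1-\nu_1}.
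\]
Apply this to $\cG_\lambda=H_\lambda[f_0]\cdot1$ for $k=1,\dots,n$ in turn, and restrict to $n$ variables. By \eqref{eq:vanish}, only the chains ending in $\varnothing$ survive. Each of them carries the stated coefficient and the vector $H[f_n]^{m_n(\mu')}\cdots H[f_1]^{m_1(\mu')}\cdot1$, which restricts to $\GG^{(\mathbf y,\mathbf 0)}_\mu(x_1,\dots,x_n)$.
\end{proof}

\begin{ex}
Let $\mathbf u=\mathbf 0$ and $v_1=1$, so that $\varphi_2=z^2+z$. Proposition~\ref{prop:jing}(a) and $W_\lambda=\GG_\lambda^{(\mathbf 0,\mathbf 0)}$ give
\[
\cG_{(2,2)}=\bigl(H[z^2]^2+(1+q)H[z^2]H[z]+H[z]^2\bigr)\cdot1=W_{(2,2)}+(1+q)W_{(2,1)}+W_{(2)},
\]
in agreement with the last example of \cite{GWZ}.
\end{ex}

\appendix
\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:conv}

\subsection{Convergence}
Put $r_k=\max(|x_1|,\dots,|x_n|,|u_k|)$ and $s_k=\max(|y_1|,\dots,|y_m|,|v_k|)$ for $k\geq0$, with $u_0=v_0=0$. By \eqref{eq:domain} there is $\rho\in(0,1)$ such that $r_ks_k\leq\rho$ for all $k$.

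For $|t|\leq1$, the moduli of $(t;q)_k$ and $(t;q)_k/(q;q)_k$ are at most $M=(-1;|q|)_\infty/(|q|;|q|)_\infty$. This bound includes the $q$-binomial coefficients, and likewise $|[y_j,v_k]_p|\leq Ms_k^p$. Hence $|\w_{y_j;(u_k,v_k)}|\leq(c+1)M^4s_k^b$. For $c=0$ the weight is exactly $v_k^b$. With $K=1+4\log_2M$ we therefore have, for all labels,
\[
|\w_{y_j;(u_k,v_k)}(a,b,c,d)|\leq(c+1)^Ks_k^b,\qquad
\left|\frac{(u_kv_k;q)_c}{(q;q)_c}\right|\leq(c+1)^K,
\]
and in the same way $|\w_{x_i;(v_k,u_k)}(a,b,c,d)|\leq(c+1)^Kr_k^b$.

Let $P(\kappa)$ be the number of partitions contained in $\kappa$. For $\nu\subseteq\kappa$, the product $\prod_k(m_k(\nu')+1)$ counts the partitions $\eta$ with $\nu_{k+1}\leq\eta_k\leq\nu_k$ for all $k$, so it is at most $P(\kappa)$. Also, each partition in a chain inside $\kappa$ can be chosen in at most $P(\kappa)$ ways. With $L=(n+m+1)(K+1)$, the term $\kappa$ on the left of \eqref{eq:cauchy} thus has modulus at most
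\[
|c_{\lambda'}|^{-1}P(\kappa)^L\prod_{k\geq1}r_{k-1}^{\kappa_k-\lambda_k}s_{k-1}^{\kappa_k-\mu_k}
\leq C\,P(\kappa)^L\rho^{|\kappa|},
\]
where $C$ does not depend on $\kappa$. Cutting the diagram of $\kappa$ into rectangles of size $k\times m_k(\kappa')$ gives $P(\kappa)\leq\prod_k\binom{k+m_k(\kappa')}k$. Therefore
\begin{equation}\label{eq:majorant}
\sum_\kappa P(\kappa)^L\rho^{|\kappa|}\leq\prod_{k\geq1}\sum_{j\geq0}\binom{k+j}k^L(\rho^k)^j.
\end{equation}
Each factor is finite. Since $\binom{k+j}k\leq(k+1)^j$, the $k$-th factor is $1+O(k^L\rho^k)$, and the product converges.

Finally, multiply all the $x_i,y_j,u_k,v_k$ by a complex number $t$ with $|t|\leq1$. The bound above is uniform in $t$, so both sides of \eqref{eq:cauchy} are continuous for $|t|\leq1$ and holomorphic for $|t|<1$. By \eqref{eq:order}, each Taylor coefficient at $t=0$ involves finitely many $\kappa$, and these coefficients agree by part~(i). The two sides are therefore equal at $t=1$. \qed

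\subsection{The condition on the parameters}

\begin{rmk}
The same proof allows $|u_kv_k|$ to approach $1$ slowly. If $r_ks_k\leq\rho_k$ with $\rho_k\in(0,1)$, then $\rho^k$ in \eqref{eq:majorant} is replaced by $\rho_0\cdots\rho_{k-1}$, and it suffices that this product decay faster than every power of $k$.

One may also take $q,x_i,y_j$ in the unit disc and keep $\mathbf u,\mathbf v$ formal. To see this, let finitely many $u_k,v_k$ vary in a small polydisc, where the convergence is uniform, set the others to zero, and take Taylor coefficients.
\end{rmk}

\begin{ex}\label{ex:tail}
It is not enough that each $u_k$ and $v_k$ lie in the open unit disc. Take $n=m=1$ and $\lambda=\mu=\varnothing$. Then $\GG^{\buv}_\kappa(y)=y^{\kappa_1}v_1^{\kappa_2}v_2^{\kappa_3}\cdots$. Put $\pi_k=xy\,u_1v_1\cdots u_kv_k$. By the $q$-binomial theorem, the terms with $\ell(\kappa)\leq N$ on the left of \eqref{eq:cauchy} add up to
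\[
\prod_{k=1}^N\sum_{j\geq0}\frac{(u_kv_k;q)_j}{(q;q)_j}\,\pi_{k-1}^j
=\prod_{k=1}^N\frac{(\pi_k;q)_\infty}{(\pi_{k-1};q)_\infty}
=\frac{(\pi_N;q)_\infty}{(xy;q)_\infty}.
\]
If $q,x,y\in(0,1)$ and $u_k=v_k=1-2^{-k}$, then all terms are positive and $\pi_N$ has a positive limit. The left hand side of \eqref{eq:cauchy} then converges to a number strictly smaller than the right hand side $1/(xy;q)_\infty$.
\end{ex}

\end{document}
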